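\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\se}{\mathsf{e}}
\let\emptyset\varnothing
\allowdisplaybreaks

\title{Crystallization in hard-core lattice systems with infinitely many close-packings, with applications to host--guest and diamond-octagon mixtures}
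\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend He's volume allocation criterion for high-fugacity crystallization to systems with infinitely many close-packings, possibly of positive entropy, and we remove its screening assumption.
We require only that the perfect configurations form finitely many classes, within each of which any two can be glued across a slab.
The proof of long-range order uses no symmetry, no reflection positivity and no cluster expansion, and it is uniform over small perturbations.
An example shows that the gluing condition cannot be omitted.
We also prove that every system has a sharp volume allocation, and that one with finitely many perfect configurations exists exactly when the Peierls condition holds.
Finally, we show that the conclusion of He's theorem has to be restricted to stable ground states: as stated, it fails for the diamond-octagon mixture.
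\end{abstract}

\section{Introduction}

He~\cite{He} recently gave a criterion for high-fugacity crystallization of hard-core lattice particles that subsumes those of Jauslin--Lebowitz~\cite{JL} and He--Jauslin~\cite{HJ}, and Barg--He--Wang~\cite{BHW} carried it over to maximal hard-core models.
The criterion asks for a rule that divides space among the particles and has three properties.
No particle receives less than a prescribed volume; only finitely many configurations, called perfect, give every particle exactly this volume; and the rule is screened by perfect regions.
In this note, we show that the first property can always be arranged with the best possible constant, that the third is superfluous, and that the second can be replaced by a condition which allows uncountably many perfect configurations.
Background on contour methods can be found in~\cite[Chapter~7]{FV}.

The most restrictive of the three is finiteness.
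It fails as soon as a crystal has rattlers, interchangeable constituents, or pores in which a second species can move.
It enters~\cite{He,BHW} through Pirogov--Sinai theory~\cite{PS,Z}, in the hard-core form of Mazel--Stuhl--Suhov~\cite{MSS}.
Bricmont--Kuroda--Lebowitz~\cite{BKL}, Gruber--S\"ut\H{o}~\cite{GS} and Bricmont--Slawny~\cite{BS} extended that theory to degenerate ground states, but they need perturbative control of the fluctuations inside each phase.
Chessboard estimates~\cite{BK} need no such control, but require reflection positivity.
Our Theorem~\ref{thm:main} needs neither.
We assume that the perfect configurations form finitely many classes with a gluing property, and we compare phases by cutting and pasting inside the variational principle.
The internal degrees of freedom of the crystal may then interact strongly, and may even go through a phase transition of their own; see Section~\ref{sec:guests}.

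Screening serves in~\cite{He,BHW} to verify the Peierls condition.
We replace it by a mass transport identity.
Without screening, the criterion also has a converse.
Every system has a sharp volume allocation whose set of perfect configurations is as small as possible (Theorem~\ref{thm:allocation}), and this set is finite if and only if the Peierls condition holds (Corollary~\ref{cor:equivalence}).

The conclusion of~\cite[Theorem~2.3]{He} needs a correction.
It assigns a Gibbs measure to \emph{every} perfect configuration, whereas~\cite{MSS} does so only for the \emph{stable} ones, a qualification that also appears in~\cite{BHW}.
We show in Section~\ref{sec:octagon} that the difference is real: in the diamond-octagon mixture of~\cite{He}, no periodic low-temperature phase is close to the truncated square tiling.
What is true, in our generality, is that every ergodic phase belongs to one class, and that all classes coexist after the Hamiltonian is adjusted by $O(1/\beta)$.

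\begin{remark}
One would like to drop the gluing property as well, so that an energy barrier between classes would by itself force each phase to select a class.
Section~\ref{sec:counterexample} shows that this is false.
We do not claim that gluing is necessary.
Nor do we determine the stable classes in general; in particular, we leave open which of the six $Z$-pentomino crystals of~\cite{He} are stable.
\end{remark}

\section{Volume allocations, gluing and crystallization}

\subsection{The model}

Fix $d\ge2$, a lattice $\bL\subset\R^d$, and a finite union $\bG$ of translates of $\bL$.
We are given bounded \textbf{tiles} $T_1,\dots,T_r\subset\R^d$ and chemical potentials $\mu_1,\dots,\mu_r\ge0$, not all zero.
A particle $x=(s,i)$ has site $s\in\bG$, occupies $s+T_i$, and has chemical potential $\mu_x:=\mu_i$.
A set of particles is an \textbf{admissible configuration} if their sites are distinct and the sets they occupy have disjoint interiors.
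Admissible configurations form a compact space $\Omega$ under local convergence.

A \textbf{supercell} $F$ is a half-open parallelepiped spanned by $d$ independent vectors of $\bL$.
Its translates by integer combinations of these vectors are the \textbf{cells}, which we index by $\Z^d$, with $F$ as cell $0$.
The words \emph{invariant} and \emph{ergodic} refer to this action of $\Z^d$.
We write $X_t$ for the set of particles of $X$ with site in cell $t$, and $f_t$ for the translate to $t$ of a function $f$ on $\Omega$.
Distances in $\Z^d$ are taken in the supremum norm, points at distance one are \emph{adjacent}, and connectedness refers to this adjacency.
Nearest neighbors are, as usual, points that differ by a unit coordinate vector.
Replacing $F$ by a multiple, we assume that only particles in equal or adjacent cells can overlap.

Let $b$ be any real function of the cells in $[-1,1]^d$, and let $\|b\|$ be its supremum norm.
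We study the Gibbs measures on $\Omega$, at inverse temperature $\beta$, of the formal Hamiltonian
\begin{equation}\label{eq:H}
-\sum_{x\in X}\mu_x+\sum_{t\in\Z^d}b_t(X).
\end{equation}
The model of~\cite{He} has $b=0$.
The term $b$ can describe a change of chemical potentials or a soft interaction.

\subsection{The assumption}

\begin{definition}[{\cite{He}}]
Let $\lambda$ be a locally finite $\bL$-invariant measure on an $\bL$-invariant set $S\subset\R^d$.
A \textbf{volume allocation} gives each particle $x$ of each non-empty $X\in\Omega$ a measurable function $\phi_x(\cdot\mid X):S\to[0,1]$ such that, $\lambda$-almost everywhere,
\[
\phi_{t+x}(t+\cdot\mid t+X)=\phi_x(\cdot\mid X),\qquad
\liminf_n\phi_x(\cdot\mid X^n)\ge\phi_x(\cdot\mid X),\qquad
\sum_{x\in X}\phi_x(\cdot\mid X)=1,
\]
whenever $t\in\bL$ and $X^n\to X$.
Put $v(x\mid X):=\int\phi_x(\cdot\mid X)\,d\lambda$.
The allocation is \textbf{locally optimal}, with constant $p_*>0$, if $p_*v(x\mid X)\ge\mu_x$ for all $X$ and $x\in X$.
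A non-empty $X$ is \textbf{perfect} if equality holds for all $x\in X$.
The set of perfect configurations is denoted by $\cP$.
\end{definition}

\begin{assumption}\label{asm}
There are a locally optimal volume allocation and a supercell $F$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item \emph{Finitely many classes}: $\cP$ is the disjoint union of $m\ge1$ non-empty, closed, invariant subsets $\cP_1,\dots,\cP_m$ of $\Omega$.
\item \emph{Gluing}: For all $q$, all $X,Y\in\cP_q$ and $1\le i\le d$, some member of $\cP_q$ agrees with $X$ on the cells $t$ with $t_i<0$ and with $Y$ on those with $t_i>0$.
\end{enumerate}
\end{assumption}

Property~(b) is the block gluing property of Boyle--Pavlov--Schraudner~\cite{BPS}.
If $\cP$ is finite and non-empty, as in~\cite[Assumption~1]{He}, then its members are periodic, and Assumption~\ref{asm} holds with a common supercell and one configuration in each class.
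We impose no counterpart of~\cite[Assumption~2]{He}.

Assumption~\ref{asm} survives when $F$ is replaced by a multiple.
By compactness, we may therefore suppose that members of different classes never agree on a cell.
A cell $t$ is \textbf{$(q,n)$-correct} in $X$ if $X$ agrees with a member of $\cP_q$ on $t+[-n,n]^d$.
It is \textbf{$n$-incorrect} if this holds for no $q$.
For $n=1$ we say \textbf{$q$-correct} and \textbf{incorrect}.
Adjacent correct cells have the same class.

\subsection{Crystallization}

We prove the following theorem in four steps.
We bound the cost of defects, show that cutting and pasting within a class is cheap, derive a Peierls condition on a coarse scale, and bound the partition functions of all classes by the true pressure.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asm}, there are $\beta_0,\delta,C_0>0$ such that the following hold for $\beta\ge\beta_0$.
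\begin{enumerate}[label=(\alph*)]
\item Let $\|b\|\le\delta$. Every ergodic Gibbs measure $\P$ has a class $q$ for which
\begin{equation}\label{eq:main}
\P(F\text{ is }q\text{-correct})\ge1-C_0(\beta^{-1}+\|b\|)>\tfrac12 .
\end{equation}
Call the classes that arise in this way \textbf{stable}.
At least one class is stable.
If~\eqref{eq:H} is $\bL$-invariant, then every $\bL$-translate of a stable class is a stable class.
\item There is a perturbation $b$ with $\|b\|\le C_0/\beta$ for which all classes are stable.
\item Suppose that each class is a single configuration and $b=0$.
Then each stable class $q$ has exactly one ergodic Gibbs measure $\P^q_\beta$.
These measures are extremal, have exponentially decaying correlations, and every periodic Gibbs measure is a mixture of them.
Moreover,
\[
\P^q_\beta(F\text{ is }q\text{-correct})=1-O(e^{-\beta\Delta}),
\]
where $\Delta>0$ is the least energy needed to alter a perfect configuration in a bounded region.
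If all $\mu_i$ are equal, then $\Delta=\mu_1$.
\end{enumerate}
\end{theorem}

In particular, if no class is $\bL$-invariant, then an $\bL$-invariant model breaks its translation symmetry.

The proof uses two integers $\ell$ and $L$ and the small parameter $\vartheta:=\beta^{-1}+\|b\|$.
We choose $\ell$ large, then $L$ large, then $\vartheta$ small.
The positive constants $c,C,C_1$, and those implicit in $O(\cdot)$, do not depend on these choices until Section~\ref{sec:deduction}.
We often construct a random configuration whose law is invariant only under a sublattice.
We then average the law over its translates, which preserves the densities of energy and entropy.

\subsubsection{The cost of defects}

Here we show that defects cost energy on average, with no screening assumption.
Put
\[
\sM(X):=\sum_{x\in X_0}\mu_x,\qquad u:=\max_\nu\nu(\sM)-\sM,
\]
where the maximum is over invariant probability measures on $\Omega$.
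We call $u_t$ the \emph{energy} of cell $t$.
It may be negative, but $\nu(u)\ge0$ for every invariant $\nu$.
A clopen set $E\subset\Omega$ is \textbf{costly} if, for some $\tau>0$, every invariant $\nu$ satisfies $\nu(u)\ge\tau\nu(E)$.
Averaging over $\bL$-translates shows that this notion does not depend on $F$.
A locally optimal allocation is \textbf{sharp} if $p_*\lambda(F\cap S)=\max_\nu\nu(\sM)$.

\begin{proposition}\label{prop:cost}
For a sharp allocation, every $X\notin\cP$ lies in a costly set.
Under Assumption~\ref{asm}, the allocation is sharp, $\nu(u)=0$ for every invariant $\nu$ carried by $\cP$, and there are $\tau_n>0$ such that
\begin{equation}\label{eq:cost}
\nu(u)\ge\tau_n\,\nu(0\text{ is }n\text{-incorrect})\qquad\text{for all invariant }\nu\text{ and }n\ge1.
\end{equation}
\end{proposition}

The proof combines the mass transport principle~\cite[Chapter~8]{LP} with the compactness argument of~\cite{HS,He}.

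\begin{proof}
Let $M(s,t)$ be the volume that the particles of cell $s$ receive from cell $t$.
It is lower semi-continuous in $X$ by Fatou's lemma, hence measurable.
For invariant $\nu$, we have $\nu(M(0,t))=\nu(M(-t,0))$.
Summing over $t$ gives
\begin{equation}\label{eq:transport}
p_*\lambda(F\cap S)\,\nu(X\ne\emptyset)-\nu(\sM)
=\int\sum_{x\in X_0}\bigl(p_*v(x\mid X)-\mu_x\bigr)\,d\nu\ \ge0 .
\end{equation}
The right side vanishes if $\nu$ is carried by $\cP$.
Under Assumption~\ref{asm}, such measures exist, so the allocation is sharp and they all satisfy $\nu(u)=0$.

Now let the allocation be sharp and $X\notin\cP$.
If $X\ne\emptyset$, then $p_*v(x\mid X)>\mu_x+\tau$ for some $x\in X$ and $\tau>0$.
By lower semi-continuity, this persists on a clopen neighborhood of $X$, which is costly by~\eqref{eq:transport}.
If $X=\emptyset$, let $E$ be the event that the cells in $[-1,1]^d$ are empty.
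In a sample of $\nu$, add a particle of largest chemical potential to each cell $t\in2\Z^d$ at which the translate of $E$ occurs.
The result is admissible, so $\nu(u)-2^{-d}\nu(E)\max_i\mu_i\ge0$, and $E$ is costly.

Finally, the event in~\eqref{eq:cost} is compact and disjoint from $\cP$, so finitely many costly sets cover it.
\end{proof}

\subsubsection{Splicing}

We next describe how to paste one configuration into another.
For a bounded region $D\subset\R^d$, in the coordinates that index the cells, let
\[
H_D(X):=\sum_{t\in\Z^d}u_t(X)\,\mathrm{vol}\bigl(D\cap(t+[-\tfrac12,\tfrac12]^d)\bigr).
\]
Let $\ell\ge\max(4,m)$.
A \textbf{box} is a set $\ell n+[0,\ell]^d$ with $n\in\Z^d$, and a \textbf{face} is one of its $(d-1)$-dimensional sides.
The \textbf{core} $f^\circ$ of a face $f$ consists of its integer points at distance at least $2$ from its relative boundary.
For an oriented face $f$, consider the admissible fillings of $f^\circ$ that are compatible with $X$ in the adjacent cells behind $f$ and with $Y$ in the adjacent cells in front of $f$.
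The empty filling is one of them.
Let $j_f(X,Y)$ be their least energy, and put
\[
J_f(X,Y):=j_f(X,Y)-\frac12\sum_{t\in f^\circ}\bigl(u_t(X)+u_t(Y)\bigr).
\]
Then $|J_f|\le C\ell^{d-1}$, and reversing the orientation of $f$ exchanges the two arguments.

Let $D$ be a finite union of boxes, and orient its boundary faces outwards.
The \textbf{splice} $Z$ of $X$ into $Y$ along $D$ equals $X$ in the interior of $D$ and $Y$ outside $D$.
It has an optimal filling, chosen by a fixed rule, on the core of each boundary face, and it is empty on the rest of the boundary.
No interior point is adjacent to an exterior point, and distinct cores are not adjacent, so $Z$ is admissible.
A face has $O(\ell^{d-2})$ integer points outside its core.
Hence, for any $D'$ containing the $1$-neighborhood of $D$,
\begin{equation}\label{eq:splice}
H_{D'}(Z)=H_D(X)+H_{D'\setminus D}(Y)+\sum_f\bigl(J_f(X,Y)+O(\ell^{d-2})\bigr),
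\end{equation}
where $f$ runs over the boundary faces of $D$.

Gluing enters the estimates only through the next lemma.

\begin{lemma}\label{lem:exchange}
If $X$ and $Y$ each agree with a member of $\cP_q$ within distance $1$ of $f^\circ$, then
\[
J_f(X,Y)+J_f(Y,X)\le C\ell^{d-2}.
\]
\end{lemma}

\begin{proof}
We may suppose that $X,Y\in\cP_q$ and $f=\{0\}\times[0,\ell]^{d-1}$.
Let $Z\in\cP_q$ agree with $X$ for $t_1<0$ and with $Y$ for $t_1>0$, and let $Z'\in\cP_q$ do the opposite.
The translates of $R:=[-1,1]\times[1,\ell-1]^{d-1}$ by $4\Z\times\ell\Z^{d-1}$ are separated by single layers of cells.
Gluing repeatedly, one direction at a time, and passing to limits, we find $W,W'\in\cP_q$ that show $Z|_R$ and $Z'|_R$, respectively, on all these translates.

Exchange $W$ and $W'$ on the slabs $8n<t_1<8n+4$, $n\in\Z$.
At each translate of $f^\circ$, one configuration now shows $X$ on both sides and the other shows $Y$ on both sides.
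Fill the cores with $X$ and $Y$ accordingly, and empty the rest of the layers $t_1\in4\Z$.
Both results are admissible.
In each fundamental domain of $4\Z\times\ell\Z^{d-1}$, the sum of the two energies has changed by at most
\[
\sum_{t\in f^\circ}\bigl(u_t(X)+u_t(Y)-u_t(Z)-u_t(Z')\bigr)+C\ell^{d-2}
\le-J_f(X,Y)-J_f(Y,X)+C\ell^{d-2}.
\]
Limits of empirical measures over large cubes are invariant.
So $W$ and $W'$ have energy density zero by Proposition~\ref{prop:cost}, while every admissible configuration has non-negative lower energy density.
The right side is therefore non-negative.
\end{proof}

\subsubsection{The Peierls condition}

We now define contours on a scale at which they cost much more than the splices needed to cut them out.
Let $L$ be a multiple of $\ell$, and put
\[
\kappa:=L^{d-1}/\ell .
\]
The \textbf{block} $k\in\Z^d$ consists of the cells in $Lk+[0,L)^d$.
It is \textbf{$q$-good}, or has \emph{label} $q$, if at most $L^d/\ell$ cells of $Lk+[-L,2L)^d$ fail to be $(q,\ell)$-correct.
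It is \textbf{bad} if it has no label.
These properties depend only on the blocks within distance $2$ of $k$, and adjacent good blocks have the same label.
A measure is \emph{block-invariant} if it is invariant under $L\Z^d$.
For such a measure $\nu$, let $\se(\nu)$ be the mean energy of a block.

A \textbf{contour} is a connected component of the set of blocks within distance $3$ of a bad block.
Let $\gamma$ be a finite contour and $A$ a component of its complement.
The blocks of $A$ adjacent to $\gamma$ are good.
They form a connected set, because $A$ and $A^c$ are both connected~\cite{Timar}, and so they have a common label $q(A)$.
The bounded components $A$ are the \emph{holes} of $\gamma$, and $V(\gamma)$ is the union of $\gamma$ and its holes.
For two contours, the sets $V(\gamma)$ are either nested, or disjoint and non-adjacent.
A path that crosses $V(\gamma)$ meets the same label just before entering it and just after leaving it.

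We cut along randomly shifted block boundaries, as in De Giorgi's slicing argument.
Let $\theta$ be uniform on $\{0,\ell,\dots,L-\ell\}^d$.
For a set $\Lambda$ of blocks, put
\[
D(\Lambda):=\theta+\bigcup_{k\in\Lambda}\bigl(Lk+[0,L]^d\bigr).
\]
If $\Lambda$ is finite and $\nu$ is block-invariant, then $\nu(H_{D(\Lambda)})=\se(\nu)|\Lambda|$ for every $\theta$.
Let $\partial\Lambda$ be the set of nearest-neighbor pairs $(k,k')$ with $k\in\Lambda$ and $k'\notin\Lambda$.
For each $q$, let $\bar\nu_q$ be a block-invariant measure on $\cP_q$, to be chosen later; note that $\se(\bar\nu_q)=0$.
For nearest neighbors $k,k'$, define
\[
\Phi^q_{kk'}(X):=\E_\theta\int\sum_fJ_f(X,Y)\,\bar\nu_q(dY),
\]
where $f$ runs over the faces in $D(k)\cap D(k')$, oriented from $k$ to $k'$.
The energies of a region and of a contour are
\[
G^q_\Lambda:=\E_\theta H_{D(\Lambda)}+\sum_{(k,k')\in\partial\Lambda}\Phi^q_{kk'},\qquad
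G_\gamma:=\E_\theta H_{D(\gamma)}+\sum_{(k,k')\in\partial\gamma}\Phi^{q(k')}_{kk'},
\]
where $q(k')$ is the label of $k'$.

\begin{proposition}\label{prop:Peierls}
Let $L$ be large in terms of $\ell$.
For every choice of the measures $\bar\nu_q$ and every $X\in\Omega$,
\begin{align}
\Phi^q_{kk'}(X)+\Phi^q_{k'k}(X)&\le C\kappa&&\text{if $k$ is $q$-good},\label{eq:cut}\\
G_\gamma(X)&\ge(c\ell^{1/d}-C)\kappa|\gamma|&&\text{if $\gamma$ is a finite contour of $X$}.\label{eq:Peierls}
\end{align}
\end{proposition}

The factor $\ell^{1/d}$ comes from isoperimetry.

\begin{lemma}\label{lem:bad}
If $L$ is large in terms of $\ell$, every block-invariant $\nu$ satisfies
$\se(\nu)\ge c\ell^{1/d}\kappa\,\nu(\text{block $0$ is bad})$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of cells in $[-L,2L)^d$.
Suppose that block $0$ is bad and that fewer than $L^d/(2\ell)$ cells of $Q$ are $\ell$-incorrect.
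For some $q$, the set $Q'$ of $q$-correct cells of $Q$ then has at least $|Q|/(2m)\ge L^d/(2\ell)$ elements.
A cell of $Q'$ is either $(q,\ell)$-correct or $\ell$-incorrect, so badness forces $|Q\setminus Q'|\ge L^d/(2\ell)$.
By the isoperimetric inequality in a cube~\cite{BL}, at least $c\min(|Q'|,|Q\setminus Q'|)^{1-1/d}$ nearest-neighbor edges lead from $Q'$ to $Q\setminus Q'$.
Each ends at an incorrect cell.
Thus $Q$ contains at least $c(L^d/\ell)^{1-1/d}=c\ell^{1/d}\kappa$ incorrect cells.

By~\eqref{eq:cost}, the mean number of $n$-incorrect cells in $Q$ is at most $3^d\se(\nu)/\tau_n$.
Markov's inequality gives
\[
\nu(\text{block $0$ is bad})\le3^d\se(\nu)\left(\frac{2\ell}{\tau_\ell L^d}+\frac{C}{\tau_1\ell^{1/d}\kappa}\right).
\]
For large $L$, the second term dominates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Peierls}]
The left side of~\eqref{eq:cut} is an average of sums of $J_f(X,Y)+J_f(Y,X)$ over $(L/\ell)^{d-1}$ parallel faces.
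The faces to which Lemma~\ref{lem:exchange} applies contribute at most $C\kappa$.
If it does not apply to a face with lowest corner $\ell n$, then no cell of $\ell n+[0,\ell)^d$ is $(q,\ell)$-correct in $X$.
As $k$ is $q$-good, there are at most $L^d/\ell^{d+1}$ such faces over all values of $\theta$.
Each occurs with probability at most $\ell/L$ and contributes at most $C\ell^{d-1}$.
This proves~\eqref{eq:cut}.

For~\eqref{eq:Peierls}, sample $\theta$ and independent configurations $Y^A$ with law $\bar\nu_{q(A)}$, one for each component $A$ of $\gamma^c$.
Splice $X$ along $D(\gamma)$, using $Y^A$ as the outer configuration in $D(A)$.
This is possible because the sets $D(A)$ are at mutual distance at least $L$.
For a large $N$, do the same at every translate of $\gamma$ by $N\Z^d$, using translates of $X$ and of the configurations in the holes, and one common sample in the unbounded component.
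Since $\se(\bar\nu_q)=0$ for all $q$,~\eqref{eq:splice} shows that the mean energy per period is at most $G_\gamma(X)+C\kappa|\gamma|$.
The contour contains at least $7^{-d}|\gamma|$ bad blocks.
They remain bad, since the splice agrees with $X$ on all blocks within distance $2$ of them.
Lemma~\ref{lem:bad} now gives~\eqref{eq:Peierls}.
\end{proof}

\subsubsection{Partition functions}

In this step, we bound the partition function of every class, stable or not, by the true pressure up to a small boundary term.
Let $B_\Lambda$ be the sum of $b_t$ over the cells in the blocks of $\Lambda$.
For block-invariant $\nu$ with entropy $h(\nu)$ per block, put
\[
\cF(\nu):=\beta^{-1}h(\nu)-\se(\nu)-\nu(B_0),\qquad p:=\max_\nu\cF(\nu).
\]
The functional $\cF$ is affine and upper semi-continuous, and $|p|\le CL^d\vartheta$.
For a finite set $\Lambda$ of blocks, let $I^q_\Lambda$ count its blocks that are not $q$-good, and put
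\[
w^q_\Lambda:=\exp\bigl\{-\beta\bigl(G^q_\Lambda+B_\Lambda+p|\Lambda|\bigr)\bigr\}.
\]
Both depend only on the set $\Lambda^+$ of blocks within distance $2$ of $\Lambda$.

Call $\Lambda$ a \textbf{$q$-region} of $X$ if two conditions hold.
Every block of $\Lambda$ adjacent to $\Lambda^c$ is $q$-good and lies in no contour; and $V(\gamma)\subset\Lambda$ for every contour $\gamma$ that meets $\Lambda$.
For example, a hole $A$ of a contour is a $q(A)$-region.
Let $\Xi^q_\Lambda$ be the sum of $w^q_\Lambda$ over all distinct restrictions to $\Lambda^+$ of configurations having $\Lambda$ as a $q$-region.

\begin{proposition}\label{prop:upper}
For suitable $\ell$ and $L$ and all small $\vartheta$, the measures $\bar\nu_q$ can be chosen so that
$\Xi^q_\Lambda\le e^{C_1\beta\kappa|\partial\Lambda|}$ for all $q$ and all finite $\Lambda$.
\end{proposition}

For finitely many ground states, Zahradn\'ik~\cite{Z} obtained a bound of this form from truncated contour expansions.
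We instead apply a field that makes class $q$ dominant, and then remove it.
For $a\ge0$, let
\[
P_q(a):=\max_\nu\bigl[\cF(\nu)-a\,\nu(I^q_0)\bigr].
\]
Testing with a measure on $\cP_q$ gives $P_q(a)\ge-L^d\vartheta$.
Hence the continuous function $P_q(a)+a/\ell$ has a minimizer $a_q\ge0$.
Comparing with $a=0$ gives
\begin{equation}\label{eq:field}
P_q(a_q)\le p-a_q/\ell,\qquad a_q\le C\ell L^d\vartheta .
\end{equation}
If $a>a_q$ and $\nu$ attains $P_q(a)$, then
\[
(a-a_q)\,\nu(I^q_0)\le P_q(a_q)-P_q(a)\le(a-a_q)/\ell.
\]
Letting $a\downarrow a_q$, we obtain a measure $\nu_q$ that attains $P_q(a_q)$ and has $\nu_q(I^q_0)\le1/\ell$.
Since $\cF(\nu_q)\ge-L^d\vartheta$, it also has $\se(\nu_q)\le CL^d\vartheta$.

By~\eqref{eq:cost}, every limit of such measures as $\vartheta\to0$ is carried by the closed set $\cP$.
It gives mass at least $1-1/\ell$ to $\cP_q$, and conditioning it on $\cP_q$ preserves block-invariance.
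By compactness, for small $\vartheta$ there is therefore a block-invariant measure on $\cP_q$ whose marginal on the blocks in $[-1,1]^d$ is within $2/\ell$ of that of $\nu_q$ in total variation.
This is our choice of $\bar\nu_q$.

\begin{lemma}\label{lem:field}
Let $\alpha_q:=\beta a_q$.
For small $\vartheta$ and every finite $\Lambda$,
\[
\sum_X w^q_\Lambda(X)\,e^{-\alpha_qI^q_\Lambda(X)}\le\exp\bigl\{C_1\beta\kappa|\partial\Lambda|-\alpha_q|\Lambda|/\ell\bigr\},
\]
where the sum is over all admissible configurations on $\Lambda^+$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum, and let $\bQ$ be the probability measure proportional to its terms.
With $\mathrm{Ent}$ denoting Shannon entropy,
\[
\beta^{-1}\log\Sigma+p|\Lambda|=\beta^{-1}\mathrm{Ent}(\bQ)-\bQ\bigl(G^q_\Lambda+B_\Lambda+a_qI^q_\Lambda\bigr).
\]
Take $N$ large, and sample $\theta$ and $Y\sim\nu_q$ independently.
For each $n\in N\Z^d$, splice a translate of an independent sample of $\bQ$ into $Y$ along $D(n+\Lambda)$.
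The result agrees with these samples in the translates of $\Lambda$, and with $Y$ elsewhere, except on $O(|\partial\Lambda|)$ blocks per period.
We estimate three quantities per period.

First, the entropy of $Y$ on any finite set $E$ of blocks is at least $h(\nu_q)|E|$.
This follows from the chain rule, since $h(\nu_q)$ is the entropy of a block given its entire lexicographic past.
By independence, the new entropy is at least
\[
h(\nu_q)(N^d-|\Lambda|)+\mathrm{Ent}(\bQ)-CL^d|\partial\Lambda|.
\]
Second, replacing $\bar\nu_q$ by $\nu_q$ changes each $\Phi^q_{kk'}$ by at most $CL^{d-1}/\ell=C\kappa$.
So, by~\eqref{eq:splice}, the mean energy is at most
\[
\se(\nu_q)(N^d-|\Lambda|)+\bQ(G^q_\Lambda)+C\kappa|\partial\Lambda|.
\]
Third, by locality and~\eqref{eq:field}, the mean of $B+a_qI^q$ is at most
\[
\nu_q(B_0+a_qI^q_0)(N^d-|\Lambda|)+\bQ(B_\Lambda+a_qI^q_\Lambda)+C\ell L^d\vartheta|\partial\Lambda|.
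\]
The averaged law of the new configuration competes in the definition of $P_q(a_q)$.
Once $\ell L^d\vartheta\le\kappa$, we obtain
\[
N^dP_q(a_q)\ge(N^d-|\Lambda|)P_q(a_q)+\beta^{-1}\log\Sigma+p|\Lambda|-C_1\kappa|\partial\Lambda| .
\]
The first inequality in~\eqref{eq:field} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We use induction on $|\Lambda|$, for all $q$ at once; the empty set is trivial.
Write $\alpha=\alpha_q$.
For each term of $\Xi^q_\Lambda$, fix an extension $X$ having $\Lambda$ as a $q$-region.
Call a contour in $\Lambda$ \emph{external} if $V(\gamma)$ is maximal among the contours in $\Lambda$.
Following a path to the boundary shows that every block of $\Lambda$ outside these maximal sets is $q$-good.

For a family $\Gamma$ of external contours, put $\Lambda_\Gamma:=\Lambda\setminus\bigcup_{\gamma\in\Gamma}V(\gamma)$.
We introduce the field by the usual ghost-field expansion:
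\begin{equation}\label{eq:ghost}
1=\sum_\Gamma\prod_{\gamma\in\Gamma}\bigl(1-e^{-\alpha|V(\gamma)|}\bigr)\prod_{\substack{\gamma\notin\Gamma\\\text{external}}}e^{-\alpha|V(\gamma)|}
\le\sum_\Gamma e^{-\alpha I^q_{\Lambda_\Gamma}}\prod_{\gamma\in\Gamma}\min(1,\alpha)|V(\gamma)|.
\end{equation}
Split $\Lambda$ into $\Lambda_\Gamma$, the contours of $\Gamma$, and their holes.
The sum of the energies $G$ of these pieces equals $G^q_\Lambda$ plus one term of the form~\eqref{eq:cut} for each pair in each $\partial\gamma$.
For small $\vartheta$, we also have $\bigl|B_\gamma+p|\gamma|\bigr|\le\kappa|\gamma|$.
Proposition~\ref{prop:Peierls} therefore gives
\begin{equation}\label{eq:factor}
w^q_\Lambda\le w^q_{\Lambda_\Gamma}\prod_{\gamma\in\Gamma}\Bigl(e^{-(c\ell^{1/d}-C)\beta\kappa|\gamma|}\prod_{A\text{ hole of }\gamma}w^{q(A)}_A\Bigr).
\end{equation}

Multiply~\eqref{eq:ghost} by $w^q_\Lambda$, insert~\eqref{eq:factor}, and sum over configurations with $\Gamma$ fixed.
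For an upper bound, we may sum independently over the restrictions to $\Lambda_\Gamma^+$, to each $A^+$, and to each $\gamma$.
Lemma~\ref{lem:field} applies to $\Lambda_\Gamma$, and the induction hypothesis applies to the holes.
The content of $\gamma$ and the labels around it can be chosen in at most $e^{CL^d|\gamma|}\le e^{\beta\kappa|\gamma|}$ ways.
Moreover,
\[
|\partial\Lambda_\Gamma|+\sum_A|\partial A|\le|\partial\Lambda|+2d\sum_{\gamma\in\Gamma}|\gamma|.
\]
We now fix $\ell$ so that $c\ell^{1/d}-C-1-2dC_1\ge2$, with $c,C$ as in~\eqref{eq:factor}.
Then
\[
\Xi^q_\Lambda\le e^{C_1\beta\kappa|\partial\Lambda|}\sum_\Gamma e^{-\alpha|\Lambda_\Gamma|/\ell}\prod_{\gamma\in\Gamma}\min(1,\alpha)|V(\gamma)|e^{-2\beta\kappa|\gamma|},
\]
where $\Gamma$ now runs over all families of connected sets whose $V(\gamma)$ are disjoint subsets of $\Lambda$.

The last sum is at most $1$ for every finite $\Lambda$, by a separate induction.
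Indeed, the lexicographically first block of $\Lambda$ belongs either to $\Lambda_\Gamma$ or to some $\gamma\in\Gamma$.
Removing this block or $V(\gamma)$, respectively, bounds the sum by
\[
e^{-\alpha/\ell}+\min(1,\alpha)\sum_{\gamma\ni0}|V(\gamma)|e^{-2\beta\kappa|\gamma|}.
\]
At most $C^n$ connected sets of size $n$ contain $0$, and $|V(\gamma)|\le|\gamma|^d$.
So the series is at most $1/(2\ell)$ for large $\beta$, while $1-e^{-\alpha/\ell}\ge\min(1,\alpha)/(2\ell)$.
\end{proof}

\subsubsection{Deduction of Theorem~\ref{thm:main}}\label{sec:deduction}

From now on, $\ell$ and $L$ are fixed.
We use the standard facts that invariant maximizers of the free energy functional exist and are Gibbs measures~\cite[Chapters~3--4]{Ruelle}, and that the ergodic components of an invariant Gibbs measure are Gibbs measures~\cite[Chapter~14]{Georgii}.

\begin{proof}[Proof of (a)]
An ergodic Gibbs measure $\P$ is the average of the $L^d$ cell translates of a block-ergodic measure $\P'\le L^d\P$.
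Let $K$ be a cube of $N^d$ blocks.
With any boundary condition, the partition function of $u+b$ in $K$ is at least $e^{\beta pN^d-o(N^d)}$.
To see this, empty a boundary layer and use the marginal of a maximizer of $\cF$ as a trial measure.
The DLR equations then give, uniformly in $\eta$,
\begin{equation}\label{eq:marginal}
\P'(X|_K=\eta)\le\exp\Bigl\{-\beta\sum_{t\text{ in }K}(u_t+b_t)(\eta)-\beta pN^d+o(N^d)\Bigr\}.
\end{equation}
Taking logarithms and expectations shows that $\cF(\P')=p$.
Hence $\se(\P')=O(\vartheta)$, and~\eqref{eq:cost} gives
\begin{equation}\label{eq:few}
\P(0\text{ is }2\text{-incorrect})=O(\vartheta).
\end{equation}

Extend $\eta$ to $\tilde\eta\in\Omega$ by a layer of empty cells followed by a fixed member of $\cP_1$.
The set $\Lambda$ of blocks within distance $7$ of $K$ is a $1$-region of $\tilde\eta$, and the right side of~\eqref{eq:marginal} equals $w^1_\Lambda(\tilde\eta)e^{o(N^d)}$.
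Fix $n\ge1$, and let $\Gamma$ be the family of \emph{all} contours of $\tilde\eta$ of diameter at least $n$.
A smaller contour cannot enclose a member of $\Gamma$.
Following paths as before, we see that each component of $\Lambda\setminus\bigcup\Gamma$ is a $q$-region for some $q$.
Factorize over these components and the contours of $\Gamma$ as in~\eqref{eq:factor}, and apply Proposition~\ref{prop:upper} to each component.
By the choice of $\ell$, a given family $\Gamma$ has probability at most $e^{o(N^d)}\prod_{\gamma\in\Gamma}e^{-2\beta\kappa|\gamma|}$.
Thus, for large $\beta$,
\[
\log\E'\exp\Bigl\{\beta\kappa\sum_{\gamma\in\Gamma}|\gamma|\Bigr\}
\le o(N^d)+|\Lambda|\sum_{\gamma\ni0,\ |\gamma|\ge n}e^{-\beta\kappa|\gamma|}
\le o(N^d)+N^de^{-\beta\kappa n/2}.
\]
Whether a block lies in a contour of diameter at least $n$, finite or not, is a local event.
Jensen's inequality and the limit $N\to\infty$ therefore give
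\[
\P'(\text{block $0$ lies in a contour of diameter at least }n)\le e^{-\beta\kappa n/2}.
\]

Almost surely, then, all contours are finite.
The mean number of contours with $0\in V(\gamma)$ is at most $\sum_{n\ge1}(2n+1)^de^{-\beta\kappa n/2}=O(1/\beta)$.
In particular, every $V(\gamma)$ is contained in a maximal one.
All blocks outside the maximal sets have the same label $q$, again by following paths, and $q$ is $\P'$-almost surely constant by ergodicity.
So block $0$ is $q$-good with probability $1-O(1/\beta)$.
A $q$-good block with no incorrect cell consists of $q$-correct cells.
Averaging over the cells of the block and using~\eqref{eq:few} proves~\eqref{eq:main}.

Ergodic Gibbs measures exist, so some class is stable.
By gluing, any two finite patterns of a class occur together in one of its members.
Hence the classes are the minimal non-empty, relatively clopen, invariant subsets of $\cP$, and $\bL$ permutes them.
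By~\eqref{eq:main} and~\eqref{eq:few}, cell $0$ is $(q,2)$-correct with probability $1-O(\vartheta)$.
If~\eqref{eq:H} is $\bL$-invariant, the translate of $\P$ by $s\in\bL\cap F$ is therefore an ergodic Gibbs measure of class $s+\cP_q$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\chi(X)$ be the class in which the cell content $X_0$ occurs, or $1$ if there is none.
For $a\in\R^m$, let $\psi(a)$ be the value of $p/L^d$ for $b=-a_\chi$.
This function is convex, $\psi(a)\ge\max_qa_q$, and $\psi(0)\le C/\beta$.
It thus has a minimizer on the hyperplane $\sum_qa_q=0$, of norm $O(1/\beta)$.
The subgradients of $\psi$ are the laws of $\chi$ under the invariant maximizers of $\cF$.
At the minimizer, one of them is orthogonal to the hyperplane.
So $\chi$ is uniformly distributed under some invariant Gibbs measure.
If a class $q$ were not stable, then part~(a), applied to the ergodic components, would give the event $\chi=q$ probability $O(1/\beta)<1/m$.
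\end{proof}

\begin{proof}[Proof of (c)]
Here $u$ vanishes on perfect configurations.
If $X$ differs from one of them in finitely many cells, we repeat the difference periodically and apply~\eqref{eq:cost} to get
\begin{equation}\label{eq:classical}
\sum_tu_t(X)\ge\tau_1\,\#\{\text{incorrect cells of }X\}.
\end{equation}
So perfect configurations are ground states, and $\Delta>0$.
Any other periodic configuration has an incorrect cell, hence positive energy density, and can be improved by inserting a large perfect patch.
The periodic ground states are therefore exactly the perfect configurations, and~\eqref{eq:classical} is the Peierls assumption of~\cite{MSS}.
Its richness assumption holds because cells can be emptied.

Under these hypotheses, the Theorem and Corollary of~\cite{MSS}, which extend~\cite{Z}, state the following for large $\beta$.
Each member of a certain non-empty set of periodic ground states generates an invariant extremal Gibbs measure with exponentially decaying correlations, and every periodic Gibbs measure is a mixture of these.
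For each such ground state, the measure and the pressure are given by convergent expansions in the usual contours $\Gamma$, whose supports are connected sets of incorrect cells.
The weight of $\Gamma$ is its Boltzmann factor times a ratio of partition functions in its interior.
This weight is at most $e^{-c\beta|\mathrm{supp}\,\Gamma|}$, and it bounds the probability that $\Gamma$ is an external contour.

For each fixed $\Gamma$, the ratio tends to $1$ as $\beta\to\infty$, by~\eqref{eq:classical}.
Summing over the contours that cover or enclose $F$, and treating those below a fixed large size separately, gives the error $O(e^{-\beta\Delta})$.
It follows that these ground states are exactly the stable classes.
If all $\mu_i$ are equal, energy differences are multiples of $\mu_1$, and removing one particle shows that $\Delta=\mu_1$.
\end{proof}

\section{Applications}

\subsection{Construction of a sharp volume allocation}

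The allocations in~\cite{He} come from Voronoi tessellations.
Here we give a construction that is sharp for every system.
Let $\cP_*$ be the set of configurations that lie in no costly set.
It is closed and $\bL$-invariant.
It contains the support of every invariant measure with $\nu(u)=0$, so it is non-empty.

\begin{theorem}\label{thm:allocation}
Every system has a sharp volume allocation with $\cP=\cP_*$.
For every sharp volume allocation, $\cP\supset\cP_*$.
\end{theorem}

Thus Theorem~\ref{thm:main} applies whenever $\cP_*$ has the two properties in Assumption~\ref{asm}, and no allocation has to be exhibited.
The proof is in the spirit of Morris's construction of weak coboundaries for a single transformation~\cite{Morris}.

In this subsection, $F$ is a fundamental cell of $\bL\cong\Z^d$, so particles may overlap at any bounded distance.
Call a local function $f$ \textbf{balanced} if its least mean over invariant measures is zero.
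Write $A_nf:=n^{-d}\sum_{t\in[0,n)^d}f_t$.

\begin{lemma}\label{lem:balanced}
If $f$ is balanced and $\varepsilon>0$, there are $n$ and a balanced function $f'\le A_nf$ with $|f'|\le\varepsilon$.
\end{lemma}

\begin{proof}
Constants here depend on $f$.
Restrict any configuration to $[0,n)^d$, empty a boundary layer of bounded width, and repeat it periodically.
The mean of $f$ is then non-negative, so $A_nf\ge-C/n$ everywhere.
Since $f$ is balanced, some $X^*$ has $A_nf(X^*)\le0$.

Let $\nu$ be invariant, and divide $\Z^d$ into cubes of side $n$.
In every cube where the average of $f$ exceeds $C'/n$, replace the sample by the translate of $X^*$, with its boundary layer emptied.
The new sum of $f$ over a replaced cube is at most $Cn^{d-1}$.
The sums over the unreplaced cubes change by at most $Cn^{d-1}$ per replaced cube.
The new mean of $f$ is non-negative, so with $C'=2C$ we get $\nu(\min(A_nf,C'/n))\ge0$.
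Hence $f':=\min(A_nf,C'/n)$ is balanced, and it has the required bound for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allocation}]
The second assertion follows from Proposition~\ref{prop:cost}.
For the first, take $S=\bL$ with counting measure, and $p_*=\max_\nu\nu(\sM)$.
There are countably many costly sets.
For each costly $E$, we construct a sharp allocation with no perfect configuration in $E$.
A convex combination of these, with positive coefficients, then has $\cP\subset\cP_*$.

Choose $\tau>0$ such that $f^0:=u-\tau1_E$ is balanced, and put $\varepsilon_j:=2^{-j}p_*$.
Lemma~\ref{lem:balanced} gives integers $n_j$ and balanced functions $f^{j+1}\le A_{n_j}f^j$ with $|f^{j+1}|\le\varepsilon_{j+1}$.

Given $X$, we move mass in stages.
At stage $j$, cell $t$ holds total mass $p_*-f^j_t(X)$.
Part of it belongs to individual particles, and the rest is \emph{slack}.
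At stage $0$, each particle $x$ has mass $\mu_x$ in its own cell, and the slack at $t$ is $\tau(1_E)_t(X)$.
To pass to stage $j+1$, cell $t$ keeps mass $p_*-\varepsilon_j$.
It spreads the remainder $\varepsilon_j-f^j_t\ge0$ evenly over $t-[0,n_j)^d$, taking the same fraction of the slack and of each particle's mass.
The total at $t$ becomes $p_*-(A_{n_j}f^j)_t$.
We then add slack $(A_{n_j}f^j-f^{j+1})_t\ge0$.

For $j\ge1$, the masses sent, received and added at a cell are each at most $2\varepsilon_j$, and the fraction sent is at most $2/(2^j+1)$.
These bounds are summable.
Hence the distribution of each particle's mass, and the composition of each cell's mass, converge in $\ell^1$, uniformly in $X$.
Each stage is local.
So the limiting mass $\pi_x(t\mid X)$ of $x$ at $t$ and the limiting slack $\sigma(t\mid X)$ are continuous and translation covariant, and
\[
\sum_t\pi_x(t\mid X)=\mu_x,\qquad\sum_{x\in X}\pi_x(t\mid X)+\sigma(t\mid X)=p_* .
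\]
If $X\in E$, then $\sigma(0\mid X)\ge\tau n_0^{-d}\prod_{j\ge1}\bigl(1-2/(2^j+1)\bigr)>0$.

Let $\phi^{\mathrm V}$ be the allocation that shares each point of $\bL$ equally among the particles whose sites are nearest to it.
Then
\[
\phi_x(t\mid X):=p_*^{-1}\bigl(\pi_x(t\mid X)+\sigma(t\mid X)\,\phi^{\mathrm V}_x(t\mid X)\bigr)
\]
is a volume allocation, and $p_*v(x\mid X)=\mu_x+\sum_t\sigma(t\mid X)\phi^{\mathrm V}_x(t\mid X)$.
It is sharp, and no member of $E$ is perfect.
\end{proof}

\subsection{Comparison with He's criterion}

We return to large supercells.
Recall that a system satisfies the classical \textbf{Peierls condition} if there are a supercell, a finite non-empty set $\cG$ of invariant configurations, and $\tau>0$ with the following property.
If $X$ differs from $\overline X\in\cG$ in finitely many cells, then $\sum_t(u_t(X)-u_t(\overline X))$ is at least $\tau$ times the number of cells $t$ such that $X$ agrees with no member of $\cG$ on $t+[-1,1]^d$.

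\begin{corollary}\label{cor:equivalence}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Some locally optimal allocation has a finite, non-empty set of perfect configurations, as in~\cite[Assumption~1]{He}.
\item The Peierls condition holds.
\item The set $\cP_*$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
Inequality~\eqref{eq:classical} shows that (i) implies (ii), and Theorem~\ref{thm:allocation} shows that (iii) implies (i).
Assume (ii), and let $E$ be the event that $X$ agrees with no member of $\cG$ on $[-1,1]^d$.
Restrict a sample of an invariant $\nu$ to a large cube, and insert it into $\overline X\in\cG$ with an empty layer in between.
Letting the cube grow gives $\nu(u)\ge\nu(u)-u(\overline X)\ge\tau\nu(E)$.
So $E$ and its translates are costly, and $\cP_*\subset\cG$.
\end{proof}

\subsection{Host--guest mixtures}\label{sec:guests}

We now treat a family of systems that Theorem~\ref{thm:main} covers even when $\cP_*$ is infinite.

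\begin{corollary}\label{cor:guests}
To a \emph{host} system satisfying the Peierls condition, add finitely many \emph{guest} tiles of arbitrary shapes, with fugacities $z_i$.
There are $\beta_0,\delta,C>0$ such that the following holds whenever $\beta\ge\beta_0$ and $\max_i|\log z_i|\le\delta\beta$.
Under each ergodic Gibbs measure, the host particles in $F$ agree with one fixed periodic ground state of the host with probability at least $1-C(1+\max_i|\log z_i|)/\beta$.
Every translate of that ground state also arises in this way.
\end{corollary}

\begin{proof}
Give the guests chemical potential zero, and put their fugacities into $b$.
By Corollary~\ref{cor:equivalence}, the host has finitely many perfect configurations $\overline X^q$, which we take to be invariant.
Let $\cP_q$ consist of the admissible configurations whose host part is $\overline X^q$.
These sets are closed, invariant and disjoint.
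Two members of $\cP_q$ are glued by deleting the guests in the separating layer.

The energy $u$ depends only on the host.
Thus~\eqref{eq:cost} for the host shows that the mixture has $\cP_*\subset\bigcup_q\cP_q$.
Conversely, every finite pattern of $\cP_q$ occurs in a periodic member of $\cP_q$: delete the other guests and repeat.
This member has zero energy, so the pattern is not costly.
Hence $\cP_*=\bigcup_q\cP_q$, and Theorems~\ref{thm:allocation} and~\ref{thm:main} apply.
\end{proof}

As soon as one guest fits into a host crystal, the corresponding class has positive entropy.
For an example on $\Z^2$, let the host be a thin $+$ with tips $(\pm\frac35,0)$ and $(0,\pm\frac35)$, and let the guest be a thin $\times$ with tips $(\pm\frac35,\pm\frac35)$.
The hosts form the nearest-neighbor hard-core gas, whose periodic ground states fill one sublattice.
On the other sublattice, the guests form another nearest-neighbor hard-core gas, which is disordered at low fugacity and ordered at high fugacity~\cite{Dobrushin}.
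Corollary~\ref{cor:guests} holds uniformly across the whole range in between.

\subsection{Diamond-octagon mixtures}\label{sec:octagon}

Let $\bL=\bG=\Z^2$.
The diamond is $\{|s_1|+|s_2|\le1\}$, and the octagon is $[-1,2]^2$ with a right triangle of unit legs removed at each corner.
Their chemical potentials are $2/\sqrt{53}$ and $7/\sqrt{53}$, proportional to their areas.
By~\cite[Proposition~3.5]{He}, this mixture satisfies both assumptions of~\cite{He}.
Its perfect configurations are the two tilings by diamonds and the nine translates of the truncated square tiling.
According to~\cite[Theorem~2.3]{He}, all eleven would be stable.

\begin{proposition}
For $b=0$ and large $\beta$, exactly the two tilings by diamonds are stable.
\end{proposition}

\begin{proof}
Put $y:=e^{-\beta/\sqrt{53}}$, so that the Boltzmann weight is $y$ raised to the uncovered area.
We claim that every non-trivial finite modification of a truncated square tiling leaves area at least $3$ uncovered, unless it is the removal of one diamond.

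Encode a configuration by the set $W$ of lattice points interior to its tiles.
A tile contains the diamond centered at each of its interior lattice points.
So the nearest-neighbor components of $W$ are single points, for diamonds, and $2\times2$ squares of points, for octagons.
A unit square of $\Z^2$ is uncovered if it has no corner in $W$, and is half uncovered if it has one.
It cannot have exactly three.
Up to translation, the tiling is encoded by $\overline W=3\Z^2\cup(\{1,2\}^2+3\Z^2)$, which contains two or four corners of each unit square.

Suppose that $R:=W\triangle\overline W$ is finite and non-empty, and that the uncovered area, an integer, is at most $2$.
The unit squares with an odd number of corners in $R$ are half uncovered.
They determine $R$, and each row and column contains an even number of them.
So there are exactly four, $R$ is a rectangle, and no unit square is fully uncovered.
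In particular, $R$ does not contain all four points of an octagon of $\overline W$.

If $R$ contained some of these four points, it would miss one side of the $2\times2$ square together with the half-plane beyond that side.
That side would be a pair of neighbors in $W$ lying in no $2\times2$ square of $W$, which is impossible.
Hence all octagons of the tiling are intact.
Every point outside $\overline W$ is a nearest neighbor of one of their points, and so is not in $W$.
Thus $R\subset3\Z^2$, and the rectangle $R$ is a single point.
This proves the claim.

If a truncated square tiling were stable, the expansion quoted in the proof of Theorem~\ref{thm:main}(c) would show that the logarithm of the partition function per unit area is $(\frac19+o(1))y^2$.
Indeed, by the claim, only single diamond vacancies contribute at this order.
On the other hand, deleting arbitrary diamonds from a tiling by diamonds shows that this quantity is at least $\frac12\log(1+y^2)$.
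This is a contradiction.
Some class is stable, and the two tilings by diamonds are translates of each other, so both are stable.
\end{proof}

\subsection{A system without gluing}\label{sec:counterexample}

We close by showing that Assumption~\ref{asm}(a) alone does not imply~\eqref{eq:main}.
In the example, enclosing a square of side $n$ by walls costs energy of order $n$, but releases entropy of order $n\log n$.

\begin{proposition}
There is a system on $\Z^2$ that satisfies Assumption~\ref{asm}(a) with two classes, exchanged by unit translations, and has the following property.
For $b=0$, every invariant Gibbs measure satisfies $\P(F\text{ is }q\text{-correct})\le\frac12+O(1/\beta)$ for both $q$.
\end{proposition}

\begin{proof}
The species are the tuples $(\sigma,a_1,a_2,w_1,w_2)\in\{\pm1\}\times\{0,1\}^4$, with chemical potential $8-w_1-w_2$.
We read $w_i=1$ at $t$ as a \emph{wall} between $t$ and $t+e_i$.
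Particles at $t$ and $t+e_i$, the latter primed, are compatible if and only if
\[
w_{3-i}'=w_{3-i},\qquad\text{and}\qquad w_i=0\ \Longrightarrow\ \sigma'=-\sigma\text{ and }a_i'\ge a_i .
\]
To realize these rules by tiles, choose a small disk for each incompatible pair, with all disks disjoint modulo $\Z^2$.
Add the disk to the tile of the first species, and its translate by $-e_i$ to that of the second.

The allocation $\phi^{\mathrm V}$ is locally optimal with $p_*=8$.
Its perfect configurations are those without vacancies or walls.
They form two closed, $2\Z^2$-invariant classes, according to the sign $\sigma$ at the origin.

Join occupied nearest neighbors that no wall separates, and call the components \emph{rooms}.
Reversing all signs in a finite room preserves admissibility and energy.
So it suffices to show that the origin lies in a finite room with probability $1-O(1/\beta)$.
For this we may average over translates and assume that $\P$ is invariant under $\bL=\Z^2$.

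Let $\rho$ be the density of vacancies.
An \emph{$i$-run} is a maximal interval of joined sites in direction $e_i$.
Let $n_i$ be the length of the $i$-run through the origin, with $n_i=\infty$ if the origin is vacant.
Every finite run ends at a wall or a vacancy, so the energy per site is at least $6\rho+\sum_i\E[1/n_i]$.
The entropy per site is at most the sum of four terms.
\begin{itemize}
\item The vacancies contribute at most $\rho\log(e/\rho)$.
\item The walls contribute at most $2\rho\log2$, since $w_{3-i}$ is constant on occupied intervals in direction $e_i$.
\item The variables $a_i$ contribute at most $\sum_i\E[\log(n_i+1)/n_i]$, since they are monotone along $i$-runs.
\item The signs contribute at most $(8\rho+\E[1/(n_1n_2)])\log2$, since a finite room with no adjacent vacancy is a rectangle.
\end{itemize}

Put $y:=e^{-\beta}$, $g(n):=(\log(n+1)-\beta)/n$, and $\tilde g(n):=g(n)+n^{-2}$, with $\tilde g(\infty)=0$.
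Then $g_*:=\max_ng(n)=(1/e+o(1))y$.
By~\eqref{eq:marginal}, which does not use gluing, $\P$ maximizes entropy minus $\beta$ times energy.
A square grid of walls shows that the maximum is at least $2g_*$.
Since $\rho\log(e/\rho)\le2\beta\rho+y^2$, we obtain, for $\beta\ge10$,
\[
2g_*\le\E[\tilde g(n_1)+\tilde g(n_2)]+y^2-3\beta\rho .
\]
We have $\tilde g(n)<0$ for $n\le1/(6y)$, so $\tilde g\le g_*+36y^2$ everywhere.
For large $\beta$, we also have $\tilde g(n)\le g_*-y/10$ whenever $n\ge10/y$.
Therefore
\[
3\beta\rho+\frac y{10}\sum_i\P(n_i\ge10/y)\le73y^2 .
\]
With probability $1-O(1/\beta)$, both runs through the origin are thus shorter than $10/y$, and there is no vacancy within distance $11/y$.
The four walls at the ends of these runs then extend across the square $[-10/y,10/y]^2$ and enclose the origin.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHW} A.~Barg, Q.~He, and G.~Wang. A general framework for crystallization in maximal hard-core models. arXiv:2610.11042, 2026.
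\bibitem{BK} M.~Biskup and R.~Koteck\'y. Forbidden gap argument for phase transitions proved by means of chessboard estimates. \emph{Comm. Math. Phys.} 264, 2006.
\bibitem{BL} B.~Bollob\'as and I.~Leader. Edge-isoperimetric inequalities in the grid. \emph{Combinatorica} 11, 1991.
\bibitem{BPS} M.~Boyle, R.~Pavlov, and M.~Schraudner. Multidimensional sofic shifts without separation and their factors. \emph{Trans. Amer. Math. Soc.} 362, 2010.
\bibitem{BKL} J.~Bricmont, K.~Kuroda, and J.~L. Lebowitz. First order phase transitions in lattice and continuous systems: extension of Pirogov--Sinai theory. \emph{Comm. Math. Phys.} 101, 1985.
\bibitem{BS} J.~Bricmont and J.~Slawny. Phase transitions in systems with a finite number of dominant ground states. \emph{J. Stat. Phys.} 54, 1989.
\bibitem{Dobrushin} R.~L. Dobrushin. The problem of uniqueness of a Gibbsian random field and the problem of phase transitions. \emph{Funct. Anal. Appl.} 2, 1968.
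\bibitem{FV} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.
\bibitem{Georgii} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, second edition, 2011.
\bibitem{GS} C.~Gruber and A.~S\"ut\H{o}. Phase diagrams of lattice systems with residual entropy. \emph{J. Stat. Phys.} 52, 1988.
\bibitem{He} Q.~He. Unified criteria for crystallization in hard-core lattice systems with applications to polyomino fluids and multi-component mixtures. arXiv:2602.05294, 2026.
\bibitem{HJ} Q.~He and I.~Jauslin. High-fugacity expansion and crystallization in non-sliding hard-core lattice particle models without a tiling constraint. \emph{J. Stat. Phys.} 191, 2024.
\bibitem{HS} W.~Holszty\'nski and J.~Slawny. Peierls condition and number of ground states. \emph{Comm. Math. Phys.} 61, 1978.
\bibitem{JL} I.~Jauslin and J.~L. Lebowitz. High-fugacity expansion, Lee--Yang zeros, and order-disorder transitions in hard-core lattice systems. \emph{Comm. Math. Phys.} 364, 2018.
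\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{MSS} A.~Mazel, I.~Stuhl, and Y.~Suhov. The Pirogov--Sinai theory for infinite interactions. arXiv:2409.02328, 2024.
\bibitem{Morris} I.~D. Morris. A sufficient condition for the subordination principle in ergodic optimization. \emph{Bull. Lond. Math. Soc.} 39, 2007.
\bibitem{PS} S.~A. Pirogov and Ya.~G. Sinai. Phase diagrams of classical lattice systems. \emph{Theoret. Math. Phys.} 25, 1975.
\bibitem{Ruelle} D.~Ruelle. \emph{Thermodynamic Formalism}. Cambridge University Press, second edition, 2004.
\bibitem{Timar} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141, 2013.
\bibitem{Z} M.~Zahradn\'ik. An alternate version of Pirogov--Sinai theory. \emph{Comm. Math. Phys.} 93, 1984.
\end{thebibliography}

\end{document}
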